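# Quantum ergodicity on large hyperbolic surfaces from Green's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Anantharaman and Saha on quantum ergodicity for local and pseudolocal operators on large hyperbolic surfaces. Green's formula shows that the derivative of a suitable Wigner function along the geodesic flow is a pure boundary term. A commutator identity and the Poincaré inequality then show that this Wigner function is nearly constant. The proof uses no propagator, no ergodic or mixing theorem, and no Selberg or Helgason transform. It also gives an explicit bound on the quantum variance.

## 1. Introduction

### 1.1. The theorem

Let $\Sigma=\Gamma\backslash\mathbb H$ be a closed, connected, oriented hyperbolic surface of area $|\Sigma|$. Let $\Sigma_{\le R}$ be the set of points where the injectivity radius is at most $R$. Let $(\psi_j)$ be any orthonormal eigenbasis of $-\Delta$, with eigenvalues $0=\nu_0<\nu_1\le\cdots$. We write $\langle u,v\rangle=\int\bar uv$, and all balls are closed.

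The spherical function $\varphi_\nu(r)$ is the radial solution of $-\Delta\varphi=\nu\varphi$ on $\mathbb H$ with $\varphi_\nu(0)=1$. It is denoted $\varphi_\lambda$ in [AS], where $\nu=\frac14+\lambda^2$.

We consider linear maps $A$ from $C^\infty(\Sigma)$ to measurable functions such that
$$|Au(x)|\le C_0\,\|u\|_{C^k(B(x,S))}\qquad\text{for all }u\text{ and }x. \tag{1}$$
This class contains the differential operators and the finite-propagation operators of [AS]. With $K_A$ the distributional kernel of $A$, put
$$\langle A\rangle_\nu=\frac1{|\Sigma|}\iint K_A(x,y)\,\varphi_\nu(d(x,y))\,dy\,dx=\frac1{|\Sigma|}\int_\Sigma A\big[\varphi_\nu(d(x,\cdot))\big](x)\,dx. \tag{2}$$

For $x\in\Sigma_{\le S}$, the function $\varphi_\nu(d(x,\cdot))$ need not be smooth on $B(x,S)$, so the last integrand needs a convention there. In [AS, Remark 1.5] it is computed on the universal cover. We allow *any* convention that keeps it bounded on $\Sigma_{\le S}$ in terms of $C_0,S,k$, an upper bound for $\nu$, and a lower bound for the injectivity radius. This includes the convention of [AS]. It also includes the literal reading of (2) when $A$ is a differential operator or $k=0$.

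**Theorem 1** (Anantharaman–Saha [AS, Theorem 1.4]). *Let $\Sigma_p$ be surfaces as above whose injectivity radii and spectral gaps $\nu_1(\Sigma_p)$ are bounded below by positive constants. Assume that $|(\Sigma_p)_{\le R}|/|\Sigma_p|\to0$ for every $R$. Let $A_p$ satisfy (1) on $\Sigma_p$, with $C_0,S,k$ independent of $p$. Let $J\subset(\frac14,\infty)$ be a bounded interval of positive length, and let $N(\Sigma_p,J)$ be the number of eigenvalues in $J$. Then*
$$\frac1{N(\Sigma_p,J)}\sum_{\nu_{j,p}\in J}\big|\langle\psi_{j,p},A_p\psi_{j,p}\rangle-\langle A_p\rangle_{\nu_{j,p}}\big|^2\longrightarrow0 .$$

We deduce this from an estimate on a single surface.

**Theorem 2.** *Suppose that $\Sigma$ has injectivity radius at least $\ell>0$ and that $\nu_1\ge\eta$, where $0<\eta\le1$. Let $A$ satisfy (1). Then for all $b>0$ and $R\ge2S+4$,*
$$\frac1{|\Sigma|}\sum_{\nu_j\le b}\big|\langle\psi_j,A\psi_j\rangle-\langle A\rangle_{\nu_j}\big|^2\le C\left(\frac1{\eta R}+e^R\,\frac{|\Sigma_{\le R}|}{|\Sigma|}\right),$$
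*where $C$ depends only on $C_0,S,k,b,\ell$.*

### 1.2. Previous work

Large-scale quantum ergodicity was first proved for regular graphs by Anantharaman and Le Masson [ALM]. Le Masson and Sahlsten [LS] proved Theorem 1 for multiplication operators. Building on [BLL], they conjugate the observable by disc averages, bound the Selberg transform of these averages from below, and apply Nevo's ergodic theorem [N]. Abert, Bergeron and Le Masson [ABL] treated bounded kernels of finite range on rank one spaces, again using Nevo's theorem. For higher rank, see [BMMP].

Anantharaman and Saha [AS] proved Theorem 1 using a smoothed propagator, Zelditch's symbol calculus, Nevo's theorem and the Kunze–Stein inequality. Their proof also needs spectral and spatial truncations and the scalar theorem of [LS].

For multiplication observables, Hippi [H] and Hippi, Lequen, Mikkelsen, Sahlsten and Ueberschär [HLMSU] prove quantum mixing. They replace Nevo's theorem by wave kernel estimates and quantitative mixing of the geodesic flow [R].

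### 1.3. What is new

The main contribution is the proof. The arguments for surfaces cited above combine a propagator with a decay theorem from representation theory. We replace both by the exact identity (8) below, which to our knowledge is new, and by the Poincaré inequality. Beyond calculus and Euclidean Fourier inversion, we use only three textbook facts:

- the mean value property of eigenfunctions;
- interior elliptic estimates;
- the fact that the spectrum of $\mathbb H$ is $[\frac14,\infty)$.

No result from the papers above is used.

Theorem 2 is a by-product. Bounds of this general shape were known for multiplication operators [LS] and for graphs [An]. Ours covers the whole class (1), applies to all eigenvalues in $[0,b]$, and is explicit in the gap.

Here is the outline. Let $e_j$ be the error terms in Theorem 2, and form the kernel $K(x,y)=\sum\bar e_j\overline{\psi_j(x)}\psi_j(y)$. Take its Wigner transform in the Klein model, cut off to a disc of radius $\rho$. The derivative of this transform along the geodesic flow is an integral over the boundary circle, so it involves only pairs of points at distance $2\rho$. By orthogonality and the pigeonhole principle, it is small for some $\rho$. Hence the Wigner transform is nearly constant, which forces $\sum|e_j|^2$ to be small.

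Several ideas have precedents. The closest in spirit is the shortest proof for graphs in [An], which combines a commutator with a Poincaré inequality. Wigner transforms built from geodesic symmetries are classical; see [AE]. Distributions built from eigenfunctions and exactly invariant under the geodesic flow appear in [AZ]. Identity (6) is the Pestov identity of integral geometry, in the commutator form of [PSU]; see also [GK].

## 2. Preliminaries

We write $\lesssim$ for inequalities whose constants depend only on $C_0,S,k,b,\ell$. Sums over $j$ run over $\nu_j\le b$. Functions on $\Sigma$ are identified with their lifts, and $D\subset\mathbb H$ is a fundamental domain.

**Mean value property.** If $-\Delta u=\nu u$ on $\mathbb H$, then the mean of $u$ over the circle of radius $r$ about $x$ is $\varphi_\nu(r)u(x)$.

**Pointwise bounds.** Let $u$ be in the span of $\{\psi_j:\nu_j\le b\}$. Elliptic estimates and Sobolev embedding in discs of radius $\ell/2$ give
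$$\|u\|_{C^{k+1}(\Sigma)}\lesssim\sum_{i=0}^{k+2}\|\Delta^iu\|_{L^2(\Sigma)}\lesssim\|u\|_{L^2(\Sigma)}.$$
A linear functional $L$ on this span has squared norm $\sum_j|L\psi_j|^2$. Therefore
$$\sum_j\big(|\psi_j(x)|^2+|\nabla\psi_j(x)|^2+|A\psi_j(x)|^2\big)\lesssim1\qquad(x\in\Sigma). \tag{3}$$
In particular, $\#\{j:\nu_j\le b\}\lesssim|\Sigma|$.

**The unit tangent bundle.** We use the hyperboloid
$$\mathbb H=\{x\in\mathbb R^3:\ x_0^2-x_1^2-x_2^2=1,\ x_0>0\},$$
with metric $v\cdot w=-v_0w_0+v_1w_1+v_2w_2$ and origin $o=(1,0,0)$. The Lie algebra of $G=\mathrm{SO}_0(1,2)$ has the basis
$$Xx=(x_1,x_0,0),\qquad Yx=(x_2,0,x_0),\qquad Vx=(0,-x_2,x_1),$$
with
$$[V,X]=Y,\qquad[V,Y]=-X,\qquad[X,Y]=-V. \tag{4}$$
Put $a_t=e^{tX}$ and $\kappa_\theta=e^{\theta V}$.

The unit tangent bundle of $\Sigma$ is $M=\Gamma\backslash G$. We give it the right-invariant measure $dg$ of total mass $|\Sigma|$. For a function $u$ on $M$, we write $\|u\|$ for its $L^2$ norm and $\mathbb Eu$ for its mean. The matrices $X,Y,V$ act on $C^\infty(M)$ by $Xu(g)=\frac d{dt}\big|_{0}u(ge^{tX})$, and so on. These operators are skew-symmetric and satisfy (4).

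**Midpoint coordinates.** Let $x^*=\kappa_\pi x$ be the reflection of $x$ in $o$, and let $\xi(x)=(x_1/x_0,\,x_2/x_0)$ be the Klein coordinates. For $x=\kappa_\theta a_\rho o$ we have
$$x^*=\kappa_\theta a_{-\rho}o,\qquad x_0=\cosh\rho,\qquad\xi=\tanh\rho\,(\cos\theta,\sin\theta),\qquad dx=\sinh\rho\,d\rho\,d\theta .$$

Let $\Phi$ be a function on $\mathbb H\times\mathbb H$ that is invariant under the diagonal action of $\Gamma$, and put $\Phi_\rho(g)=\Phi(ga_{-\rho}o,\,ga_\rho o)$. If $\Phi$ is integrable on $D\times\mathbb H$, then
$$\int_{D\times\mathbb H}\Phi=4\pi\int_0^\infty\!\!\int_M\Phi_\rho\,dg\,\sinh2\rho\,d\rho=4\int_M\int_{\mathbb H}\Phi(gx^*,gx)\,x_0\,dx\,dg. \tag{5}$$
Indeed, in polar coordinates about the first point, the left side is $2\pi\int_0^\infty\int_M\Phi(go,ga_ro)\,dg\,\sinh r\,dr$. Set $r=2\rho$ and replace $g$ by $ga_{-\rho}$ to get the first equality. The second follows from $\Phi(gx^*,gx)=\Phi_\rho(g\kappa_\theta)$.

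## 3. Three lemmas

The first lemma is the only place where the spectral gap is used.

**Lemma 3.** *For $u\in C^\infty(M)$ we have $\|u-\mathbb Eu\|^2\le5\eta^{-1}\|VXu\|^2$.*

*Proof.* The adjoint of $VX$ is $XV=VX-Y$. By (4),
$$[XV,VX]=[VX,Y]=V[X,Y]+[V,Y]X=-V^2-X^2.$$
Applying this to $u$ and pairing with $u$ gives
$$\|VXu\|^2=\|XVu\|^2+\|Vu\|^2+\|Xu\|^2. \tag{6}$$
In particular, $\|Yu\|\le\|VXu\|+\|XVu\|\le2\|VXu\|$.

Let $u_0(g)=\frac1{2\pi}\int_0^{2\pi}u(g\kappa_\theta)\,d\theta$, which is a function on $\Sigma$. Fourier series in $\theta$ give $\|u-u_0\|\le\|Vu\|$. Conjugation by $\kappa_\theta$ rotates the pair $(X,Y)$, so the form $\|Xu\|^2+\|Yu\|^2$ is invariant under right translation by $\kappa_\theta$. By the spectral gap and convexity,
$$\eta\,\|u_0-\mathbb Eu\|^2\le\int_\Sigma|\nabla u_0|^2=\|Xu_0\|^2+\|Yu_0\|^2\le\|Xu\|^2+\|Yu\|^2 .$$
The functions $u-u_0$ and $u_0-\mathbb Eu$ are orthogonal, and $\eta\le1$. Hence
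$$\eta\,\|u-\mathbb Eu\|^2\le\|Vu\|^2+\|Xu\|^2+\|Yu\|^2\le5\|VXu\|^2.\qquad\square$$

For the next two lemmas, fix complex numbers $c_j$ and put
$$K(x,y)=\sum_jc_j\,\overline{\psi_j(x)}\,\psi_j(y).$$
Given $\rho>0$ and $q\in\mathbb R^2$, write $q\xi=q_1\xi_1+q_2\xi_2$ and define the Wigner function $W_q\in C^\infty(M)$ by
$$W_q(g)=\int_{B(o,\rho)}e^{iq\xi(x)}\,K(gx^*,gx)\,\frac{dx}{x_0^2}. \tag{7}$$

**Lemma 4.** *For all $\rho>0$ and $q\in\mathbb R^2$,*
$$\|W_q-\mathbb EW_q\|^2\le80\,\eta^{-1}\sinh^2\!\rho\;\|XK_\rho\|^2 .$$

*Proof.* Rotating $q$ amounts to translating $W_q$ on the right by some $\kappa_\theta$. So we may assume that $q_2=0$. Let $F$ be a primitive of $t\mapsto e^{iq_1t}$.

Fix $g\in G$. The functions $\alpha_j(x)=\overline{\psi_j(gx^*)}$ and $\beta_j(x)=\psi_j(gx)$ are eigenfunctions on $\mathbb H$ with the same eigenvalue. Hence the vector field
$$Z=\sum_jc_j\,(\alpha_j\nabla\beta_j-\beta_j\nabla\alpha_j)$$
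is divergence-free. Since $a_tx^*=(a_{-t}x)^*$,
$$\frac d{dt}\Big|_0K(ga_tx^*,ga_tx)=\frac d{dt}\Big|_0\sum_jc_j\,\alpha_j(a_{-t}x)\,\beta_j(a_tx)=Z(x)\cdot Xx .$$
For a vector $v$ tangent to $\mathbb H$ at $x$,
$$d\xi_1(v)=\frac{x_0v_1-x_1v_0}{x_0^2}=\frac{Xx\cdot v}{x_0^2}.$$
Since $Xx$ is itself tangent, this says that $\nabla\xi_1=Xx/x_0^2$. Differentiating (7) and applying Green's formula, we get
$$XW_q(g)=\int_{B(o,\rho)}Z\cdot\nabla\big(F(\xi_1)\big)\,dx=\int_{\partial B(o,\rho)}F(\xi_1)\,Z\cdot n\,ds .$$

At the boundary point $\kappa_\theta a_\rho o$, the outward normal $n$ is the velocity of $x(t)=\kappa_\theta a_{\rho+t}o$. So
$$Z\cdot n=\frac d{dt}\Big|_0\sum_jc_j\,\alpha_j(x(-t))\,\beta_j(x(t))=\frac d{dt}\Big|_0K(g\kappa_\theta a_{t-\rho}o,\;g\kappa_\theta a_{t+\rho}o)=(XK_\rho)(g\kappa_\theta).$$
This proves the identity
$$\boxed{\;XW_q(g)=\sinh\rho\int_0^{2\pi}F(\tanh\rho\,\cos\theta)\,(XK_\rho)(g\kappa_\theta)\,d\theta\;} \tag{8}$$

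Now apply $V$. It acts on the last factor as $\partial_\theta$, so integration by parts gives
$$VXW_q(g)=\sinh\rho\,\tanh\rho\int_0^{2\pi}F'(\tanh\rho\,\cos\theta)\,\sin\theta\;(XK_\rho)(g\kappa_\theta)\,d\theta .$$
Since $|F'|=1$ and $\int_0^{2\pi}|\sin\theta|\,d\theta=4$, we obtain $\|VXW_q\|\le4\sinh\rho\,\|XK_\rho\|$. Lemma 3 completes the proof. $\square$

The factor $\sinh^2\rho$ in Lemma 4 is dominated by the Jacobian $\sinh2\rho$ in (5). This lets us find a good radius.

**Lemma 5.** *Suppose that $|c_j|\lesssim1$. For every $R>0$ there is $\rho\in[R/4,R/2]$ such that*
$$\sinh^2\!\rho\;\|XK_\rho\|^2\lesssim\frac1R\Big(\sum_j|c_j|^2+e^R\,|\Sigma_{\le R}|\Big).$$

*Proof.* Let $E=|\nabla_xK|^2+|\nabla_yK|^2$. By orthonormality, $\int_{\Sigma\times\Sigma}E=2\sum_j\nu_j|c_j|^2$. By (3) and Cauchy–Schwarz, $E\lesssim1$.

We have $|XK_\rho|^2\le2E_\rho$ and $2\sinh^2\rho\le\sinh2\rho$. So (5) gives
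$$4\pi\int_0^{R/2}\sinh^2\!\rho\;\|XK_\rho\|^2\,d\rho\le\int_D\int_{B(x,R)}E(x,y)\,dy\,dx .$$
If $x$ does not lie over $\Sigma_{\le R}$, then $B(x,R)$ embeds in $\Sigma$. These points contribute at most $\int_{\Sigma\times\Sigma}E\le2b\sum_j|c_j|^2$. The other points contribute $\lesssim e^R|\Sigma_{\le R}|$, because $B(x,R)$ has area at most $\pi e^R$. Now take $\rho\in[R/4,R/2]$ minimising the integrand on the left. $\square$

## 4. Proof of Theorem 2

**Step 1: lifting $A$.** Let $T=\Sigma_{\le S}$. By (3),
$$\sum_j|\langle\psi_j,1_TA\psi_j\rangle|^2\le\int_T\sum_j|A\psi_j|^2\lesssim|T| .$$
The part of (2) coming from $T$ is $O(|T|/|\Sigma|)$, and there are $O(|\Sigma|)$ indices $j$. So the squares of these parts also sum to $O(|T|)$. Since $|T|\le|\Sigma_{\le R}|$, we may replace $A$ by $1_{\Sigma\setminus T}A$ and take the integrand of (2) to be zero on $T$.

The operator now lifts to $\mathbb H$. Let $u\in C^\infty(\mathbb H)$. If $z$ lies over $T$, put $Au(z)=0$. If $z$ lies over $x\notin T$, put $Au(z)=Av(x)$, where $v\in C^\infty(\Sigma)$ is any function whose lift agrees with $u$ near $B(z,S)$. By (1), this does not depend on $v$. The lifted operator commutes with $\Gamma$ and satisfies (1) on $\mathbb H$.

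Put
$$\Theta_j(x,y)=\overline{\psi_j(x)}\,\psi_j(y)-\frac{\varphi_{\nu_j}(d(x,y))}{|\Sigma|}\qquad(x,y\in\mathbb H).$$
The errors to be estimated are
$$e_j:=\langle\psi_j,A\psi_j\rangle-\langle A\rangle_{\nu_j}=\int_DA\big[\Theta_j(z,\cdot)\big](z)\,dz .$$

**Step 2: smoothing $A$.** Choose $\delta=\delta(b)\in(0,1)$ such that $\frac12\le\varphi_\nu(r)\le2$ for $r\le\delta$ and $0\le\nu\le b$. Fix a smooth kernel $\chi(x,y)\ge0$ that depends only on $d(x,y)$, vanishes for $d(x,y)\ge\delta$, and has $\int\chi(x,y)\,dy=1$. By the mean value property, $\chi$ acts on all $\nu_j$-eigenfunctions on $\mathbb H$ as a scalar $h_j\in[\frac12,2]$. Since $\Theta_j$ is such an eigenfunction in each variable,
$$h_j^2\,\Theta_j(z,w)=\iint_{\mathbb H\times\mathbb H}\chi(z,x)\,\chi(w,y)\,\Theta_j(x,y)\,dx\,dy .$$

By (1), the functional $u\mapsto Au(z)$ is a compactly supported distribution, so it commutes with integrals and derivatives in a parameter. Apply $A$ in the variable $w$, set $w=z$, and integrate over $z\in D$. The resulting integrand is invariant under the diagonal action of $\Gamma$ on $(x,y,z)$. We may therefore restrict $x$ to $D$ instead of $z$. This gives
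$$h_j^2\,e_j=\int_{D\times\mathbb H}Q\,\Theta_j,\qquad\text{where}\quad Q(x,y)=\int_{\mathbb H}\chi(z,x)\,A\big[\chi(\cdot,y)\big](z)\,dz . \tag{9}$$

The kernel $Q$ is $\Gamma$-invariant. By (1), it is smooth, it vanishes for $d(x,y)\ge S+2$, and $\|Q\|_{C^3}\lesssim1$. Using $2|\psi_j(x)\psi_j(y)|\le|\psi_j(x)|^2+|\psi_j(y)|^2$ in (9), we also get $|e_j|\lesssim1$.

**Step 3: the estimate.** Take $c_j=\bar e_j$ in the definition of $K$, and put $\mathcal V=\sum_j|e_j|^2$. Choose $\rho$ by Lemma 5. Then $\rho\ge R/4\ge S/2+1$, so $Q(gx^*,gx)=0$ for $x\notin B(o,\rho)$.

Define $\sigma_g$ on the unit disc by
$$\sigma_g(\xi(x))=4x_0^3\,Q(gx^*,gx).$$
It is supported in $|\xi|\le\tanh(S/2+1)$, and its extension by zero satisfies $\|\sigma_g\|_{C^3(\mathbb R^2)}\lesssim1$. By Fourier inversion,
$$\sigma_g(\xi)=\int_{\mathbb R^2}\hat\sigma_g(q)\,e^{iq\xi}\,dq,\qquad|\hat\sigma_g(q)|\lesssim(1+|q|)^{-3}.$$

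Fix $x$ and put $r=d(x^*,x)$. By right invariance of $dg$ and the mean value property,
$$\int_M\overline{\psi_j(gx^*)}\,\psi_j(gx)\,dg=\int_M\overline{\psi_j(go)}\,\psi_j(ga_ro)\,dg=\varphi_{\nu_j}(r).$$
Thus $\sum_jc_j\Theta_j(gx^*,gx)$ equals $K(gx^*,gx)$ minus its mean over $g\in M$. By (9), (5) and (7),
$$\begin{aligned}\frac{\mathcal V}4\le\sum_jc_jh_j^2e_j&=\int_M\int_{B(o,\rho)}\sigma_g(\xi(x))\sum_jc_j\Theta_j(gx^*,gx)\,\frac{dx}{x_0^2}\,dg\\&=\int_{\mathbb R^2}\int_M\hat\sigma_g(q)\,\big(W_q(g)-\mathbb EW_q\big)\,dg\,dq .\end{aligned}$$

Apply Cauchy–Schwarz on $M$, and then Lemmas 4 and 5. For some $C_1\lesssim1$ we obtain
$$\mathcal V\le C_1\Big(\frac{|\Sigma|}{\eta R}\Big)^{1/2}\big(\mathcal V+e^R|\Sigma_{\le R}|\big)^{1/2}\le\frac{C_1^2\,|\Sigma|}{2\eta R}+\frac12\big(\mathcal V+e^R|\Sigma_{\le R}|\big).$$
Hence $\mathcal V\le C_1^2|\Sigma|/(\eta R)+e^R|\Sigma_{\le R}|$, which proves Theorem 2. $\square$

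## 5. Proof of Theorem 1

Apply Theorem 2 with $b=\sup J$. Let $p\to\infty$ and then $R\to\infty$. This shows that the sum in Theorem 1 is $o(|\Sigma_p|)$. It remains to show that $N(\Sigma_p,J)\ge c\,|\Sigma_p|$ for some $c>0$ and all large $p$. This is well known (see [LS, Lemma 9.1] for the asymptotics), and we include a direct proof.

Choose an interval $(\nu-\varepsilon,\nu+\varepsilon)\subset J$. Since $\nu$ lies in the $L^2$ spectrum of $\mathbb H$, there are $r>0$ and a smooth function $u$ supported in $B(o,r)$ with $\|(\Delta+\nu)u\|_2<\varepsilon\|u\|_2$.

Take a maximal subset of $\Sigma_p\setminus(\Sigma_p)_{\le r}$ whose points are more than $2r$ apart. By maximality, its cardinality $n$ satisfies
$$n\ge\frac{|\Sigma_p|-|(\Sigma_p)_{\le r}|}{|B(o,2r)|}\ge c\,|\Sigma_p|$$
for large $p$. The balls of radius $r$ about these points are embedded and disjoint. Place a copy of $u$ in each.

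These copies span a space of dimension $n$ in which every $v\ne0$ satisfies $\|(\Delta+\nu)v\|_2<\varepsilon\|v\|_2$. No such $v$ can be orthogonal to all the eigenfunctions with $|\nu_{j,p}-\nu|<\varepsilon$. Therefore $N(\Sigma_p,J)\ge n$. $\square$

## References

[ABL] M. Abert, N. Bergeron, E. Le Masson, *Eigenfunctions and random waves in the Benjamini–Schramm limit*, arXiv:1810.05601.

[AE] S. T. Ali, M. Engliš, *Wigner transform and pseudodifferential operators on symmetric spaces of non-compact type*, arXiv:1101.3084.

[An] N. Anantharaman, *Quantum ergodicity on regular graphs*, Comm. Math. Phys. 353 (2017); arXiv:1512.06624.

[ALM] N. Anantharaman, E. Le Masson, *Quantum ergodicity on large regular graphs*, Duke Math. J. 164 (2015).

[AS] N. Anantharaman, S. Saha, *Quantum ergodicity on large hyperbolic surfaces for local and pseudolocal operators*, arXiv:2605.07696.

[AZ] N. Anantharaman, S. Zelditch, *Patterson–Sullivan distributions and quantum ergodicity*, Ann. Henri Poincaré 8 (2007).

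[BLL] S. Brooks, E. Le Masson, E. Lindenstrauss, *Quantum ergodicity and averaging operators on the sphere*, Int. Math. Res. Not. (2016).

[BMMP] F. Brumley, S. Marshall, J. Matz, C. Peterson, *Quantum ergodicity in the Benjamini–Schramm limit for locally symmetric spaces*, arXiv:2604.01075.

[GK] V. Guillemin, D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology 19 (1980).

[H] K. Hippi, *Quantum mixing and Benjamini–Schramm convergence of hyperbolic surfaces*, arXiv:2512.15504.

[HLMSU] K. Hippi, F. Lequen, S. Mikkelsen, T. Sahlsten, H. Ueberschär, *Quantum mixing for Schrödinger eigenfunctions in Benjamini–Schramm limit*, arXiv:2604.21582.

[LS] E. Le Masson, T. Sahlsten, *Quantum ergodicity and Benjamini–Schramm convergence of hyperbolic surfaces*, Duke Math. J. 166 (2017); arXiv:1605.05720.

[N] A. Nevo, *Spectral transfer and pointwise ergodic theorems for semi-simple Kazhdan groups*, Math. Res. Lett. 5 (1998).

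[PSU] G. Paternain, M. Salo, G. Uhlmann, *Tensor tomography on surfaces*, Invent. Math. 193 (2013).

[R] M. Ratner, *The rate of mixing for geodesic and horocycle flows*, Ergodic Theory Dynam. Systems 7 (1987).
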